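\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The smallest diameter of graphs of polylogarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph with maximum degree $d$ and diameter $k$ has at most $d^k+1$ vertices. Random graphs miss this bound by a factor of order $k\log d$, and no better construction was known when $d$ is polynomial in $k$. We reduce the loss exponentially, by showing that for all $k\geq 2$ and $d\geq k^2$ there is a graph with maximum degree at most $d$, diameter at most $k$, and at least
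\[ \frac{c\,d^k}{\log k} \]
vertices, where $c>0$ is an absolute constant. For each $j\geq2$ and almost all $n$, this determines the smallest diameter of a graph with maximum degree $n^j$ and at least $2^n$ vertices. For $j=1$, the case of the hypercube, we determine it for a positive proportion of all $n$.
\end{abstract}

\maketitle

\section{Introduction}

The degree--diameter problem asks for the largest number $N(d,k)$ of vertices in a graph with maximum degree at most $d$ and diameter at most $k$; see \cite{MS} for a survey. Counting the paths that leave a vertex gives the \emph{Moore bound}
\begin{equation}\label{eq:moore}
N(d,k)\leq 1+d\sum_{i=0}^{k-1}(d-1)^i\leq d^k+1.
\end{equation}

A natural range for network design is that in which the degree is polylogarithmic in the number of vertices, so that $d$ is polynomial in $k$. Twisted hypercubes, which are $n$-regular graphs on $2^n$ vertices, lie in this range. Extending results of \citet*{DPPQWZ} and of \citet*{BDGZ}, it was shown by \citet*{ACDM} that random twisted hypercubes have diameter $(1+o(1))n/\log n$ with high probability (we write $\log$ for $\log_2$). To first order, they thus match both \eqref{eq:moore} and the usual benchmark, the random regular graph.

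On a finer scale, the benchmark itself falls short of \eqref{eq:moore}. For fixed $d$, \citet*{BV} proved that a random $d$-regular graph on $N$ vertices typically has diameter $\log_{d-1}(N\log N)+O(1)$. For binomial random graphs of average degree $d\gg(\log N)^3$, \citet{Bol} located the threshold for diameter $k$ at $d^k=2N\ln N$. In both cases the Moore bound is missed by a factor of order
\[ \log N\approx k\log d. \]
The de Bruijn graphs give $N(d,k)\geq\lfloor d/2\rfloor^k$, and so lose a factor exponential in $k$, as do the graphs of \citet*{CG}. Recently, \citet*{CK} proved Bollob\'as's conjecture that $N(d,k)=(1+o(1))d^k$ for fixed $k$, but the degree of their graphs is at least exponential in $k$. They point out that it is still open whether \eqref{eq:moore} is asymptotically tight whenever $d$ and $k$ both grow, a question of \citet*{BB}. When $d$ is polynomial in $k$, we know of no earlier construction that loses less than random graphs do. Our main result replaces their loss by its logarithm.

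\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that
\[ N(d,k)\geq \frac{c\,d^k}{\log k} \]
for all integers $k\geq 2$ and $d\geq k^2$.
\end{thm}

In terms of the number $N$ of vertices, the loss drops from $\log N$ to $O(\log\log N)$ once the degree is at least $(\log N)^2$. The hypercube has $d\approx k\log k$, where $k$ is the diameter allowed by \eqref{eq:moore}, so it is not covered. There the random loss $k\log d$ equals $d^{1+o(1)}$, and we improve on it by a power of $d$.

\begin{thm}\label{thm:cube}
If $k$ is even and $k\leq d\leq k(\log k)^2$, then $N(d,k)\geq d^{\,k-4/5-o(1)}$ as $k\to\infty$.
\end{thm}

These bounds are precise enough to determine the optimal diameter exactly.

\begin{cor}\label{cor:exact}
Fix an integer $j\geq1$. The smallest diameter of a graph with at least $2^n$ vertices and maximum degree at most $n^j$ equals
\[ \Big\lceil \frac{n}{j\log n}\Big\rceil \]
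for a set of integers $n$ of density $1$ if $j\geq2$, and of lower density at least $1/10$ if $j=1$.
\end{cor}

To explain the proof of Theorem~\ref{thm:main}, consider first why random graphs fail. If $N=d^k/C$, then the number of paths of length $k$ between two vertices is roughly Poisson with mean $C$. A proportion $e^{-C}$ of the pairs are therefore \emph{bad}, that is, at distance greater than $k$, and we need $C\approx2\ln N$ to be rid of them all. We would like to stop at $C=O(\log d)$, when only a proportion $d^{-125}$ remain, and repair those with a few extra edges. In a random graph this looks hopeless, since the bad pairs are scattered and far outnumber the edges.

We therefore give the bad pairs a structure. Our vertex set is $X\times Y$, where $Y$ is a vector space and both factors have size roughly $\sqrt N$. Most steps in $X$ come with a free choice of a point on a line in $Y$, and along a typical walk of length $k$ these lines span $Y$. Hence the bad pairs all lie above a sparse graph $B$ on $X$. We also build the graph from small \emph{cells}, and use only an $O(1/k)$ fraction of the degree for random matchings between them. This costs a constant factor in $N$, and it lets us connect the same cells in a second way, into well-connected \emph{blocks} of size a little below $\sqrt N$. Each vertex above $x\in X$ sends one edge into a block reserved for $x$, and blocks reserved for $x$ and $x'$ are joined only if $xx'\in E(B)$. The new paths are thus spent only where they are needed, which pays for their inefficiency.

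Several ingredients come from earlier work. The linear lift from $X$ to $X\times Y$ is a variant of the route-chart lift of \citet{Miz}, who used it to set records for $k=5$. Combining deterministically large balls with fresh random matchings is the method of \cite{ACDM}, and assembling a network from copies of a small graph is the classical technique of compounding (see, for example, \cite{JS}). The strategy of covering most points at random and then treating a structured remainder is reminiscent of the covering codes of \citet*{KSV}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof}, and the other two statements in Section~\ref{sec:cube}.

\section{The proof}\label{sec:proof}

Unless we say otherwise, $k$ is larger than a suitable absolute constant, $d\geq k$, and
\[ \ell=\lfloor k/20\rfloor-2. \]
The letter $c$ denotes positive absolute constants, which may differ from line to line. We allow loops and multiple edges, since deleting them does not change distances. Permutations act on the right, and a set $\cG$ of permutations is \emph{free} if $xg\neq xh$ for every point $x$ and all distinct $g,h\in\cG$.

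Call a graph \emph{cellular} if its vertex set is partitioned into \emph{cells} of equal size, at most $d^{9\ell}$, and there is a free set of $d^{\ell-3}$ permutations of the vertex set, each of which preserves every cell and moves every vertex by a distance of at most $\ell$. The following lemma, which carries out the repair, is the main step.

\begin{lem}\label{lem:repair}
Let $G$ be a cellular graph with at most $d^k$ vertices, and let $\pi\colon V(G)\to X$ be a map whose fibres have equal size, at least $d^{k/2-50}$. Let $B$ be a graph on $X$ in which every vertex has at most $d^{-125}|X|$ neighbours. Then one can add edges to $G$, at most $22$ at each vertex, so that $u$ and $v$ are at distance at most $k$ whenever $\pi(u)\pi(v)\in E(B)$.
\end{lem}

Both this lemma and the graphs to which we apply it rely on a covering property of random matchings, which we now set up. Let $\cG$ be a free set of permutations of a set $X$ of size $m$, and let $r$ and $D$ be positive integers. A \emph{route} is a sequence
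\[ \omega=(g_0,a_1,g_1,\ldots,a_r,g_r), \qquad g_i\in\cG,\quad a_i\in[D], \]
and for $i\in[r]$ its \emph{$i$-th stem} is $(g_0,a_1,\ldots,g_{i-1},a_i)$. A set of routes is \emph{$\eta$-spread} if its members have at most $\eta m$ distinct $r$-th stems, and at most $\eta m$ of them share any given first stem. Let $\sigma_{i,a}$, for $i\in[r]$ and $a\in[D]$, be independent uniformly random permutations of $X$. To follow $\omega$ from $x\in X$, we put
\[ x_0=x,\qquad x_i=x_{i-1}g_{i-1}\sigma_{i,a_i},\qquad x\omega=x_rg_r. \]

We also keep track of some linear data. Let $Y$ be a finite vector space over $\F_q$, and suppose that for each $x\in X$ and $g\in\cG$ we are given a subspace $W(x,g)$ of $Y$, whose dimension $|g|$ depends only on $g$. Let $A_{i,a,x}$, for $(i,a,x)\in[r]\times[D]\times X$, be uniformly random elements of $\mathrm{GL}(Y)$, independent of each other and of the permutations. Following $\omega$ from $x$, put
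\[ W_0=W(x_0,g_0),\qquad W_i=A_{i,a_i,x_{i-1}g_{i-1}}W_{i-1}+W(x_i,g_i). \]
We say that $\omega$ is \emph{direct at $x$} if all $r$ of these sums are direct. When we have no use for linear data we take $Y=0$, and then every route is direct.

\begin{lem}\label{lem:cover}
Let $m$ and $q$ be sufficiently large in terms of $r$, let $0<\varepsilon\leq1/4$, and let $\eta\leq\varepsilon/(3\log m)$. Let $\cW$ be an $\eta$-spread set of at least $16m\ln(1/\varepsilon)$ routes, each satisfying $\sum_i|g_i|\leq\dim Y$. Then, with probability at least $1-1/m$, every $x\in X$ satisfies
\[ \big|\{x\omega:\omega\in\cW\text{ is direct at }x\}\big|\geq(1-\varepsilon)m. \]
\end{lem}

\begin{proof}
We use two standard facts. First, if $W$ and $W'$ are subspaces of dimensions $s$ and $s'$ with $s+s'\leq\dim Y$, and $A\in\mathrm{GL}(Y)$ is uniformly random, then
\begin{equation}\label{eq:direct}
\pr(AW\cap W'\neq0)\leq\frac1{q-1}.
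\end{equation}
Indeed, if $Y\neq0$, then each of the $(q^s-1)/(q-1)$ lines of $W$ is mapped into $W'$ with probability $(q^{s'}-1)/(|Y|-1)$. Second, if a bounded number of random variables $\xi_1,\xi_2,\ldots\in[0,\beta]$ are revealed in turn, and $\mu_i$ is the expectation of $\xi_i$ given the past, then
\begin{equation}\label{eq:chernoff}
\pr\Big(\sum\xi_i\geq2\sum\mu_i+z\Big)\leq e^{-z/\beta}
\quad\text{and}\quad
\pr\Big(\sum\xi_i\leq\frac12\sum\mu_i-z\Big)\leq e^{-z/\beta}.
\end{equation}
This follows from Markov's inequality: as $e^t\leq1+2t$ and $e^{-t}\leq1-t/2$ on $[0,1]$, both $\exp(\sum(\xi_i-2\mu_i)/\beta)$ and $\exp(\sum(\mu_i/2-\xi_i)/\beta)$ have mean at most $1$.

Fix $x\in X$, and consider only stems of routes in $\cW$. The \emph{weight} $w(p)$ of a stem $p$ is the number of routes in $\cW$ that begin with it. Every weight is at most $\eta m$, and for each $i$ there are at most $\eta m$ distinct $i$-th stems. The \emph{key} of an $i$-th stem is the triple $(i,a_i,x_{i-1}g_{i-1})$. We shall declare certain stems \emph{alive}, in such a way that living stems have distinct keys. All first stems are alive; their keys are distinct because $\cG$ is free.

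In round $i=1,\ldots,r$ we process the living $i$-th stems one at a time, revealing for each the point $x_i$ and the linear map indexed by its key. Since this key has not been used before, given the past, $x_i$ is uniform on a set of at least $(1-\eta)m$ points, and the linear map is uniform and independent of $x_i$.

Suppose that $p$ is processed in round $i<r$. We declare an extension $(p,g_i,a_{i+1})$ alive if the sum defining $W_i$ is direct and its key is not the key of a stem declared alive before $p$ was processed. Distinct extensions of $p$ have distinct keys, again because $\cG$ is free. By \eqref{eq:direct}, each extension fails to be alive with conditional probability at most
\[ \frac{\eta}{1-\eta}+\frac1{q-1}\leq\frac1{10r}. \]
The weight lost at $p$ therefore lies in $[0,\eta m]$ and has conditional mean at most $w(p)/(10r)$. Over all rounds these means add up to at most $|\cW|/10$. By \eqref{eq:chernoff} with $z=m$, except with probability $e^{-1/\eta}$, the living $r$-th stems have total weight at least $|\cW|/2$. Assume that this is so.

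During round $r$, let $U$ be the set of points of $X$ not yet reached by a direct route that extends a processed $r$-th stem. If $|U|>\varepsilon m$ when we come to $p$, let $\xi_p$ be the proportion of $U$ reached by the direct routes extending $p$. Otherwise let $\xi_p=w(p)/m$. In the first case, the $w(p)$ routes extending $p$ have distinct endpoints, and each is direct and ends in $U$ with conditional probability at least
\[ \frac{|U|-\eta m}{m}\Big(1-\frac1{q-1}\Big)\geq\frac{|U|}{2m}. \]
So in both cases $\xi_p\in[0,\eta/\varepsilon]$ has conditional mean at least $w(p)/(2m)$. By \eqref{eq:chernoff} with $z=1$, except with probability $e^{-\varepsilon/\eta}$,
\[ \sum_p\xi_p\geq\frac{|\cW|}{8m}-1\geq\ln(1/\varepsilon). \]
If we had $|U|>\varepsilon m$ at the end, then this would give $|U|=m\prod_p(1-\xi_p)\leq\varepsilon m$, a contradiction. Hence the conclusion fails for $x$ with probability at most $2e^{-\varepsilon/\eta}\leq m^{-2}$, and a union bound over $x$ finishes the proof.
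\end{proof}

With this in hand, we can build the blocks and repair the bad pairs.

\begin{proof}[Proof of Lemma~\ref{lem:repair}]
Write $N=|V(G)|$, and let $\cG$ be the free set witnessing that $G$ is cellular. Choose a multiple $b$ of the cell size with $|\cG|^{10}/d\leq b\leq2|\cG|^{10}/d$. Since $k/2-30\leq10\ell\leq k/2-20$, we have
\[ d^{k/2-61}\leq b\leq d^{k/2-50}. \]
Form $\lfloor N/b\rfloor$ disjoint \emph{blocks} of size $b$, each a union of cells.

In each block, apply Lemma~\ref{lem:cover} with $r=9$, $D=1$, $Y=0$ and $\varepsilon=1/4$ to the set of all $|\cG|^{10}$ routes, which is $(d/|\cG|)$-spread. Join each vertex of the block to its images under the nine permutations obtained. This adds at most $18$ edges at each vertex. Now every vertex $z$ of a block is within distance $10\ell+9$ of a set $R(z)$ of at least $3b/4$ vertices of that block.

Next choose, in each block, $\lfloor b/d^2\rfloor$ disjoint sets of size $d^2$, called \emph{gates}, such that for every $z$ in the block, $R(z)$ contains more than half of every gate. A uniformly random choice works with positive probability. Indeed, by Hoeffding's inequality for sampling without replacement \cite{Hoe}, a given $z$ and a given gate fail with probability at most $e^{-d^2/8}$, and $b^2e^{-d^2/8}<1$ because $b^2\leq d^k\leq d^d$.

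Let $f\geq b$ be the size of the fibres of $\pi$, and split each fibre into $\lfloor f/b\rfloor$ \emph{groups} of size at most $2b$. There are at most $\lfloor N/b\rfloor$ groups, so we can give each group a block of its own. Join each vertex $u$ to a vertex $\varphi(u)$ in the block of its group, using each vertex of the block at most twice. This adds at most $3$ edges at each vertex.

Call two distinct groups \emph{partners} if their images under $\pi$ are adjacent in $B$. The number of partners of a group is at most
\[ d^{-125}|X|\cdot\frac fb\leq\frac{d^{k-125}}{b}\leq\frac{b}{d^3}. \]
For each pair of partners we may therefore select a gate in each of their two blocks, never selecting a gate twice, and join these two gates by a perfect matching. This adds at most one edge at each vertex, for a total of $22$.

Suppose now that $\pi(u)\pi(v)\in E(B)$. If $u$ and $v$ are in the same group, then $R(\varphi(u))$ and $R(\varphi(v))$ intersect. Otherwise their groups are partners. More than half of the edges of the corresponding matching meet $R(\varphi(u))$ and more than half meet $R(\varphi(v))$, so some edge joins these two sets. In either case, the distance from $u$ to $v$ is at most $2(10\ell+9)+3\leq k$.
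\end{proof}

Our cells will come from graphs of large girth. \citet*{ES} proved that for all $\Delta,g\geq3$ there is a $\Delta$-regular graph of girth at least $g$ with at most $4\sum_{t=1}^{g-2}(\Delta-1)^t$ vertices. Taking $g=2\ell+1$ and passing to the bipartite double cover, we obtain a $\Delta$-regular graph $L_\Delta$ of girth greater than $2\ell$, with at most $\Delta^{3\ell}$ vertices, whose edges split into $\Delta$ perfect matchings. We call these matchings \emph{colours}. On a disjoint union of copies of $L_\Delta$, each colour acts as an involution. A word in the colours is \emph{reduced} if consecutive letters differ, and by the girth condition the reduced words of length at most $\ell$ form a free set of permutations.

A \emph{pattern} of length $t$ is a set of $r$ positions in $[t]$ whose removal leaves $r+1$ intervals, each of length between $\ell/2$ and $\ell$. Filling these positions with elements of $[D]$, and the intervals with reduced words, produces a route. If $r$ is fixed, $t\leq k$ and $t=(r+1+o(1))k/30$, then there are between $ck^r$ and $k^r$ patterns, because $1/40<1/30<1/20$. This freedom is what compensates for the scarcity of edges between cells.

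\begin{prop}\label{prop:logd}
If $k$ is sufficiently large and $d\geq k^2$, then $N(d,k)\geq c\,d^k/\log d$.
\end{prop}

\begin{proof}
Let $r=29$ and $D=\lfloor d/k\rfloor$, let $q$ be a power of $2$ with $\sqrt d\leq q<2\sqrt d$, and let $\Delta=\lfloor(d-60D)/q\rfloor$. Since $d\geq k^2$, we have
\begin{equation}\label{eq:params}
\Delta q\geq(1-62/k)d\qquad\text{and}\qquad k/3\leq\sqrt d/3\leq\Delta\leq q.
\end{equation}
Let $Y=\F_q^{k-r}$, and let $Y_0$ be a subspace of dimension $3\ell$. Label each edge $e$ of $L_\Delta$ with a vector $b_e\in Y_0$, so that the labels along every path of length $\ell$ are linearly independent. This can be done greedily: an edge lies in at most $\ell\Delta^\ell$ such paths, each forbids at most $q^\ell$ vectors, and $\ell\Delta^\ell q^\ell<|Y_0|$. Shorter paths extend to paths of length $\ell$, so their labels are independent too.

Let $\cW$ be the set of all routes produced from patterns of length $k$. Then
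\[ ck^rD^r(\Delta-1)^{k-r}\leq|\cW|\leq k^rD^r\Delta^{k-r}, \]
and so $cd^k\leq|\cW||Y|\leq d^k$, by \eqref{eq:params}. Put $\varepsilon=d^{-125}$, and let $m$ be the largest multiple of $|V(L_\Delta)|$ with $16m\ln(1/\varepsilon)\leq|\cW|$. As $|V(L_\Delta)|\leq\Delta^{3\ell}$, we have $m\geq c|\cW|/\log d$. Let $X$ be the vertex set of a disjoint union of labelled copies of $L_\Delta$, with $|X|=m$. For a reduced word $g$ of length at most $\ell$, let $W(x,g)$ be the span of the labels on the path that $g$ traces from $x$. Its dimension is the length of $g$.

A route remains in $\cW$ if we replace its first or its last word by another reduced word of the same length, and there are at least $(\Delta-1)^{\ell/2}\geq d^{\ell/6}$ such words. Both quantities in the definition of spread are thus at most $d^{-\ell/6}|\cW|\leq d^{1-\ell/6}m$. Hence Lemma~\ref{lem:cover} applies with $\eta=d^{1-\ell/6}$, and we fix permutations and linear maps satisfying its conclusion.

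Define a graph $G$ on $X\times Y$ by joining
\begin{align*}
(x,y)&\text{ to }(x',\,y+\lambda b_e) &&\text{for each edge $e=xx'$ of a copy of $L_\Delta$ and each $\lambda\in\F_q$},\\
(x,y)&\text{ to }(x\sigma_{i,a},\,A_{i,a,x}\,y) &&\text{for each $i\in[r]$ and $a\in[D]$}.
\end{align*}
It has between $cd^k/\log d$ and $d^k$ vertices, and maximum degree at most $\Delta q+58D\leq d-22$. If we follow $\omega\in\cW$ from $(x,y)$ and vary the scalars $\lambda$, then in $k$ steps we reach $(x\omega,y')$ for every $y'$ in some coset of $W_r$. If $\omega$ is direct at $x$, then $\dim W_r=k-r$, and this coset is all of $Y$. Let $B$ be the graph on $X$ in which $x$ and $x'$ are adjacent if some $(x,y)$ and $(x',y')$ are at distance greater than $k$ in $G$. We have shown that every vertex of $B$ has at most $\varepsilon m$ neighbours.

To see that $G$ is cellular, take as cells the products of a copy of $L_\Delta$ with a coset of $Y_0$. They have size at most $(\Delta q)^{3\ell}\leq d^{3\ell}$. A reduced word of length $\ell$, together with $\ell$ scalars, defines a permutation of $X\times Y$ that preserves the cells and moves each vertex along $\ell$ edges. These permutations form a free set, by the girth condition and the independence of the labels, and there are at least $((\Delta-1)q)^\ell\geq d^{\ell-3}$ of them.

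Finally, the fibres of the projection to $X$ have size $q^{k-r}\geq d^{k/2-50}$. Lemma~\ref{lem:repair} now turns $G$ into a graph with maximum degree at most $d$ and diameter at most $k$.
\end{proof}

This proves Theorem~\ref{thm:main} when $d$ is polynomial in $k$. Larger degrees reduce to that case.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $k$, the bound $N(d,k)\geq\lfloor d/2\rfloor^k$ suffices, so let $k$ be large.

Suppose first that $d\leq k^{10k}$. Let $j$ be the largest integer with $(jk)^{2j}\leq d$, and let $d_0=\lfloor d^{1/j}\rfloor$. Then $1\leq j\leq5k$ and $(jk)^2\leq d_0\leq((j+1)k)^4$, so $\log d_0=O(\log k)$. Take a graph with maximum degree at most $d_0$ and diameter at most $jk$, and join all pairs of distinct vertices at distance at most $j$. The result has maximum degree at most $d_0^j\leq d$ and diameter at most $k$. By Proposition~\ref{prop:logd},
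\[ N(d,k)\geq N(d_0,jk)\geq\frac{c\,d_0^{jk}}{\log k}\geq\Big(1-\frac1{(jk)^2}\Big)^{jk}\frac{c\,d^k}{\log k}, \]
as required.

Suppose now that $d>k^{10k}$. Let $q$ be a power of $2$ with $2k^2\leq d/q<4k^2$, and let $d_0=\lfloor d/q\rfloor-k$. Proposition~\ref{prop:logd} gives a graph $G_0$ with maximum degree at most $d_0$, diameter at most $k$, and at least $cd_0^k/\log k$ vertices. Add $k$ loops at each vertex, so that any two vertices, equal or not, are joined by a walk consisting of exactly $k$ distinct edges. By \eqref{eq:moore} there are at most $k^{3k}\leq q$ edges, so we can assign distinct elements $\alpha_e\in\F_q$ to them. Any $k$ of the vectors $b_e=(1,\alpha_e,\ldots,\alpha_e^{k-1})$ form a basis of $\F_q^k$. On $V(G_0)\times\F_q^k$, join $(x,y)$ to $(x',y+\lambda b_e)$ for each edge $e=xx'$ and each $\lambda\in\F_q$. This graph has diameter at most $k$ and maximum degree at most $(d_0+k)q\leq d$. Since $d_0q\geq(1-1/k)d$, it has at least $cd^k/\log k$ vertices.
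\end{proof}

\section{The degree of the hypercube}\label{sec:cube}

The construction above needs $\Delta\geq ck$, so that a constant proportion of all words are reduced, and it needs $q$ to be about as large as $\Delta$, so that the fibres are large. When $d$ is close to $k$ there is no room for both. We shall instead use two coordinates that take turns to move.

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
Let $P=\lfloor d^{2/5}\rfloor$, $\Delta=d-P-72$ and $\delta=P/d$. We call the elements of $\Z_P$ \emph{ports}, and the maximal constant intervals in a sequence of ports its \emph{runs}.

We begin by counting such sequences. For an integer $\tau$ with $k/50\leq\tau\leq k/2$, let $S(\tau)$ be the set of integers in $[\delta\tau,\delta\tau+\sqrt{\delta\tau}]$. Then $|S(\tau)|=d^{1/5+o(1)}$, and every $s\in S(\tau)$ satisfies $s=d^{2/5+o(1)}$, $s\leq P$ and $s^2=o(\tau)$. Write $t=\tau-s$. Since $\binom{t-1}{s}=(1+o(1))\binom\tau s$ and $\tau\leq d$, Stirling's formula gives
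\[ \binom{t-1}{s}P^s\Delta^t=\Theta(d^\tau)\cdot\pr\big(\mathrm{Bin}(\tau,\delta)=s\big)=d^{\tau-1/5+o(1)}. \]
Let $n_1$ be the number of port sequences of length $t$ with $s+1$ runs and with prescribed first and last ports, and let $n_2$ be the number of all port sequences of length $t$ with $s$ runs. Then
\[ \binom{t-1}{s}(P-2)^{s-1}\leq n_1\leq\binom{t-1}{s}P^{s-1}\qquad\text{and}\qquad n_2=\frac{s}{t-s}\binom{t-1}{s}P(P-1)^{s-1}. \]
As $s\leq P$, it follows that
\begin{equation}\label{eq:ports}
n_1\Delta^t=d^{\tau-3/5+o(1)}\qquad\text{and}\qquad n_2\Delta^t=d^{\tau-4/5+o(1)}.
\end{equation}

Identify the colours of $L_{P\Delta}$ with $\Z_P\times[\Delta]$, and call the first coordinate of a colour its port. We use routes with $r=14$, $Y=0$ and $D=P$, identifying $[D]$ with $\Z_P$, so that each route spells out a sequence of ports. Take $\tau=k/2$. For $s\in S(\tau)$ and $a,a'\in\Z_P$, let $\cW(s,a,a')$ be the set of routes produced from patterns of length $\tau-s$ whose port sequence has $s+1$ runs, starts with $a$ and ends with $a'$. Let $\cW^*$ be the set of routes which, for some $s\in S(\tau)$, are produced from a pattern of length $\tau-s$ and have $s$ runs.

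A port sequence of length $t=\tau-s$ is spelled out by between $ck^r(\Delta-1)^{t-r}$ and $k^r\Delta^{t-r}$ routes, and both of these numbers are $\Delta^td^{o(1)}$. By \eqref{eq:ports}, and since $|S(\tau)|=d^{1/5+o(1)}$, each of our sets of routes has size $d^{k/2-3/5+o(1)}$. There are at most $d^2$ of these sets.

Put $\varepsilon=d^{-127}$. Let $m$ be the largest multiple of $|V(L_{P\Delta})|\leq d^{21\ell/5}$ such that all the sets have size at least $16m\ln(1/\varepsilon)$, so that $m=d^{k/2-3/5+o(1)}$. Let $X$ be the vertex set of a disjoint union of copies of $L_{P\Delta}$, with $|X|=m$. A route remains in its set if we replace its first or last word by another reduced word with the same ports. As before, it follows that each set is $d^{1-\ell/6}$-spread. Since $d^2<m$, we can fix permutations $\sigma_{i,a}$ that satisfy the conclusion of Lemma~\ref{lem:cover} for all the sets at once.

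Let $H$ be the graph on $X$ formed by the copies of $L_{P\Delta}$ together with the edges from $x$ to $x\sigma_{i,a}$, to which we assign the port $a$. Define a graph $G$ on $X\times X\times\Z_P$ by joining
\begin{align*}
(x,y,a)&\text{ to }(x',y,a) &&\text{for each edge $xx'$ of $H$ with port $a$},\\
(x,y,a)&\text{ to }(y,x,a') &&\text{for each $a'\in\Z_P$}.
\end{align*}
It has $m^2P=d^{k-4/5+o(1)}$ vertices and maximum degree at most $\Delta+28+P=d-44$.

Suppose that $H$ contains a walk from $x$ to $x'$ with $s+1$ runs, first port $a$ and last port $a'$, and a walk from $y$ to $y'$ with $s$ runs, both of length $t$. Following their runs alternately, with an edge of the second kind between consecutive runs, we see that
\begin{equation}\label{eq:interleave}
\operatorname{dist}_G\big((x,y,a),(x',y',a')\big)\leq2t+2s.
\end{equation}
Let $B_1$ join $x$ to $x'$ if, for some $s\in S(k/2)$ and some $a,a'$, there is no walk of the first type of length $k/2-s$ between them. Let $B_2$ join $y$ to $y'$ if, for every $s\in S(k/2)$, there is no walk of the second type of length $k/2-s$ between them. Both relations are symmetric, because walks can be reversed. By our choice of permutations, every vertex has at most $d^2\varepsilon m=d^{-125}m$ neighbours in each. If $xx'\notin E(B_1)$ and $yy'\notin E(B_2)$, then the pair $yy'$ supplies a value of $s$, the pair $xx'$ has a walk for that value, and the distance in \eqref{eq:interleave} is at most $k$.

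We next check that $G$ is cellular. Its cells are the products of two copies of $L_{P\Delta}$ with $\Z_P$, which have size at most $d^{42\ell/5+1}\leq d^{9\ell}$. Take now $\tau=\lfloor\ell/2\rfloor$, and fix $s\in S(\tau)$. Consider the pairs $(g,h)$ of reduced words of length $\tau-s$ in which $g$ has $s+1$ runs and starts and ends with the port $0$, and $h$ has $s$ runs. Let $g^{(a)}$ be obtained from $g$ by adding $a$ to every port. The permutations
\[ (x,y,a)\mapsto(xg^{(a)},\,yh,\,a) \]
preserve the cells and form a free set. They move each vertex by at most $2\tau\leq\ell$, by \eqref{eq:interleave}, and there are $d^{2\tau-7/5+o(1)}\geq d^{\ell-3}$ of them, by \eqref{eq:ports}.

The projections to the first and second coordinates have fibres of size $mP\geq d^{k/2-50}$. Applying Lemma~\ref{lem:repair} to the first with $B_1$, and then to the second with $B_2$, we obtain a graph with maximum degree at most $d$ and diameter at most $k$.
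\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Fix a small $\gamma>0$ and let $n$ be large. Put $d=n^j$, $x_n=n/(j\log n)$ and $k=\lceil x_n\rceil$, so that $2^n=d^{x_n}$. If $x_n\geq k-1+\gamma$, then $N(d,k-1)<2^n$ by \eqref{eq:moore}. If $j\geq2$ and $x_n\leq k-\gamma$, then $N(d,k)\geq2^n$ by Theorem~\ref{thm:main}. If $j=1$, $k$ is even and $x_n\leq k-4/5-\gamma$, then the same holds by Theorem~\ref{thm:cube}. The claimed equality therefore holds when $j\geq2$ and $x_n\bmod1\in[\gamma,1-\gamma]$, and when $j=1$ and $x_n\bmod2\in[1+\gamma,6/5-\gamma]$.

By Fej\'er's theorem \cite[Chapter~1]{KN}, the sequence $f(n)$ is equidistributed modulo $1$ whenever $f'(t)$ eventually decreases to $0$ and $tf'(t)\to\infty$. This applies to both $x_n$ and $x_n/2$, and we conclude by letting $\gamma\to0$.
\end{proof}

\begin{remark}
We have not answered the question of Bermond and Bollob\'as. Lemma~\ref{lem:repair} needs the proportion of bad pairs to be polynomially small, which is the source of the factor $\log k$, and we do not know whether $N(d,k)\geq cd^k$ when $d$ is polynomial in $k$. Our method also gives nothing for fixed $d$, where it would be very interesting to improve on the bound of \cite{BV} by an unbounded factor.
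\end{remark}

\end{document}
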